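# An elementary proof of the Deré–Mainkar criterion for Anosov diffeomorphisms on infra-nilmanifolds associated to graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deré and Mainkar determined which infra-nilmanifolds associated to graphs admit an Anosov diffeomorphism. Their proof uses the structure theory of linear algebraic groups and a theorem of Dekimpe and Deré that rests on Schur indices and minimal splitting fields. We give a short proof that uses neither. The first input is replaced by a rank count and the average of one derivation. The second is replaced by one self-adjoint matrix and one Pisot unit.

## 1. Introduction

### 1.1. The theorem

Let $\mathcal G$ be a finite simple graph with vertex set $S$. Let $V$ be the $\mathbb Q$-vector space with basis $S$, and let $W\subseteq\bigwedge^2V$ be spanned by the $\alpha\wedge\beta$ for which $\alpha\beta$ is an edge. The Lie algebra of $\mathcal G$ is $\mathfrak n=V\oplus W$. Here $W$ is central, and for vertices $\alpha,\beta$ the bracket $[\alpha,\beta]$ is $\alpha\wedge\beta$ if $\alpha\beta$ is an edge and $0$ otherwise.

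Two vertices $\alpha,\beta$ are equivalent if they have the same neighbours outside $\{\alpha,\beta\}$, that is, if interchanging them is a graph automorphism. The equivalence classes are the *coherent components*, or simply components. Write $V_\lambda$ for the span of a component $\lambda$.

Call components $\lambda,\mu$, possibly equal, *adjacent* if some edge joins a vertex of $\lambda$ to a vertex of $\mu$. Since every permutation of a component is a graph automorphism, all pairs of distinct vertices $\alpha\in\lambda$, $\beta\in\mu$ are then joined. Thus for $x\in V_\lambda$ and $y\in V_\mu$,

$$
[x,y]=\begin{cases}x\wedge y&\text{if $\lambda,\mu$ are adjacent,}\\ 0&\text{otherwise.}\end{cases}\tag{1}
$$

Consequently every $A\in\prod_\lambda \mathrm{GL}(V_\lambda)$ extends to an automorphism of $\mathfrak n$, acting on $W$ by $\bigwedge^2A$.

Let $L\le\operatorname{Aut}(\mathfrak n)$ be the group of automorphisms that permute the subspaces $V_\lambda$. A subgroup $H\le L$ acts on the set of components, and the stabilizer $H_\lambda$ acts on $V_\lambda$. Put

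$$
c(\lambda)=\begin{cases}2&\text{if $\lambda$ is adjacent to $h\lambda$ for some $h\in H$,}\\ 1&\text{otherwise.}\end{cases}
$$

Call a linear automorphism of a finite-dimensional rational vector space *Anosov* if all its eigenvalues are algebraic units of modulus different from $1$. Equivalently, it is hyperbolic and its characteristic polynomial lies in $\mathbb Z[t]$ and has constant term $\pm1$. Positive powers of an Anosov map are Anosov, as are its restrictions to invariant rational subspaces.

**Theorem 1** (Deré–Mainkar [8, Theorems 1.1 and 4.6]). *Every finite subgroup $H\le\operatorname{Aut}(\mathfrak n)$ is conjugate to a subgroup of $L$. Replace $H$ by any such conjugate. Then the following are equivalent.*

**(a)** *Some Anosov automorphism of the Lie algebra $\mathfrak n$ commutes with every element of $H$.*

**(b)** *For every component $\lambda$, every $\mathbb Q$-irreducible representation of $H_\lambda$ that occurs in $V_\lambda$ with multiplicity $m\ge1$ splits over $\mathbb R$ into more than $c(\lambda)/m$ irreducible summands, counted with multiplicity.*

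*If $H$ is the rational holonomy group of an infra-nilmanifold $M$ associated to $\mathcal G$, these conditions are also equivalent to:*

**(c)** *$M$ admits an Anosov diffeomorphism.*

We recall the terms in the last assertion. For an infra-nilmanifold $M=\Gamma\backslash N$, the lattice $\Gamma\cap N$ determines the rational Lie algebra $\operatorname{span}_{\mathbb Q}\log(\Gamma\cap N)$. The manifold is *associated to $\mathcal G$* if this Lie algebra is isomorphic to $\mathfrak n$. The extension $1\to\Gamma\cap N\to\Gamma\to H\to1$ splits once the lattice is replaced by its rational Mal'cev completion. A splitting realizes the finite group $H$ as a group of automorphisms of the rational Lie algebra, the *rational holonomy group*.

The equivalence of (a) and (c) is the standard translation from dynamics to algebra. It holds for all infra-nilmanifolds, and we quote it just as [8] does.

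> **Dekimpe–Verheyen [5, Theorem A].** An infra-nilmanifold admits an Anosov diffeomorphism if and only if its rational Lie algebra has an Anosov automorphism commuting with every element of the rational holonomy group.

This condition is unchanged when the holonomy group is conjugated. Everything else in Theorem 1 is proved below.

### 1.2. Previous results

Porteous [11] treated flat manifolds, which correspond to edgeless graphs. Dani and Mainkar [2] treated arbitrary graphs with trivial holonomy. Dekimpe and Deré [3], completing work begun in [5], treated infra-nilmanifolds modeled on free nilpotent groups, which includes complete graphs. The general theorem is due to Deré and Mainkar [8].

Deré and Witdouck [9] later treated other rational forms and higher nilpotency class, with trivial holonomy. They use the description of the automorphism group from [8]. I know of no proof of Theorem 1 other than the one in [8].

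### 1.3. What is new

The contribution of this paper is the proof. The argument of [8] has two substantial inputs, and we replace both.

1. **The reduction to $L$.** In [8] this uses the Dani–Mainkar structure theorem for connected groups containing the diagonal matrices, conjugacy of maximal tori, a normalizer computation, and conjugacy of maximal reductive subgroups. Section 2 uses only the rank of $\operatorname{ad}x$ and one average over $H$. No algebraic groups occur.

2. **The arithmetic criterion.** In [8] this is quoted from [3, Theorem 1.2]. The proof there uses Frobenius–Schur indicators, Schur indices, the Brauer–Speiser theorem, a construction of real minimal splitting fields, Galois descent and Dirichlet's unit theorem. It treats representations of real and non-real type separately. Section 3 proves what is needed directly, with no characters and no distinction of types.

The final assembly in Section 4 follows the plan of [8]. Beyond linear algebra, Maschke's theorem and Schur's lemma, we use only Eisenstein's criterion at an unramified prime and Dirichlet's unit theorem.

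Several ingredients have precedents. Vertex degrees are used to find characteristic subgroups of nilpotent graph groups in [4]. Gradings invariant under a finite group are constructed in [1] and [7], and encoding gradings by an affine space of derivations is an idea from [1]. That self-adjoint elements generate totally real fields is familiar from Albert's theory of positive involutions. Pisot units are used to construct Anosov automorphisms in [6], among other places. The determinant argument in Proposition 5(i) is that of [3, Proposition 2.3].

## 2. Reduction to $L$

For $x\in\mathfrak n$ put $\operatorname{rk}x=\dim[x,\mathfrak n]$. Automorphisms preserve this number, and $\operatorname{rk}\alpha=\deg\alpha$ for a vertex $\alpha$. We say that a vertex *occurs* in $x$ if its coefficient in $x$ is nonzero.

**Lemma 2.** *Every vertex occurring in $x$ has degree at most $\operatorname{rk}x$. Those of degree exactly $\operatorname{rk}x$ lie in a single component.*

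*Proof.* Let $\alpha$ occur in $x$ with coefficient $x_\alpha$. Let $\pi$ be the coordinate projection of $W$ onto $[\alpha,\mathfrak n]$, the span of the edges at $\alpha$. For every vertex $\gamma\ne\alpha$,

$$\pi[x,\gamma]=x_\alpha[\alpha,\gamma].$$

So $\pi$ maps $[x,\mathfrak n]$ onto $[\alpha,\mathfrak n]$, and $\operatorname{rk}x\ge\deg\alpha$.

If equality holds, then $\pi$ is injective on $[x,\mathfrak n]$. A vertex $\gamma\neq\alpha$ not joined to $\alpha$ then satisfies $[x,\gamma]=0$, so it is joined to no vertex occurring in $x$. Hence, if $\beta$ also occurs in $x$, every neighbour of $\beta$ other than $\alpha$ is a neighbour of $\alpha$. If $\deg\beta=\operatorname{rk}x$ too, the same holds with $\alpha$ and $\beta$ exchanged, so they are equivalent. ∎

**Proposition 3.** *There is a homomorphism $\operatorname{Aut}(\mathfrak n)\to L$, $g\mapsto\bar g$, that is the identity on $L$ and preserves characteristic polynomials. For every finite $H\le\operatorname{Aut}(\mathfrak n)$ there is $u\in\operatorname{Aut}(\mathfrak n)$ with $u^{-1}hu=\bar h$ for all $h\in H$.*

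*Proof.* Give a vertex $\alpha$ the weight $w(\alpha)=2|S|-\deg\alpha$, and an edge $\alpha\wedge\beta$ the weight $w(\alpha)+w(\beta)$. Every edge then has larger weight than every vertex. Let $\mathfrak n_t$ be the span of the vertices and edges of weight $t$, so that $[\mathfrak n_s,\mathfrak n_t]\subseteq\mathfrak n_{s+t}$. Write $\mathfrak n_{\ge t}$ and $\mathfrak n_{>t}$ for the corresponding sums.

*Step 1: definition of $\bar g$.* Let $g\in\operatorname{Aut}(\mathfrak n)$. For a vertex $\alpha$ we have $\operatorname{rk}(g\alpha)=\deg\alpha$, so $g\alpha\in\mathfrak n_{\ge w(\alpha)}$ by Lemma 2. Taking brackets gives $g\mathfrak n_t\subseteq\mathfrak n_{\ge t}$ for all $t$. Thus $g$ is block triangular with respect to $\bigoplus_t\mathfrak n_t$.

Let $\bar g$ be its block diagonal part. The map $g\mapsto\bar g$ is multiplicative and preserves characteristic polynomials. For $x\in\mathfrak n_s$ and $y\in\mathfrak n_t$, the terms of weight $s+t$ in $g[x,y]=[gx,gy]$ give $\bar g[x,y]=[\bar gx,\bar gy]$. So $\bar g\in\operatorname{Aut}(\mathfrak n)$.

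*Step 2: $\bar g$ lies in $L$.* Let the vertices of $\lambda$ have degree $d$. Every nonzero $x\in V_\lambda$ has rank $d$, because $\mathrm{GL}(V_\lambda)$ acts by automorphisms. So $\bar gx$ has rank $d$ and is a combination of vertices of degree $d$. By Lemma 2 it lies in some $V_\mu$.

The subspace $\bar gV_\lambda$ therefore lies in the union of the independent subspaces $V_\mu$, and hence in one of them. Applying this also to $\bar g^{-1}$ shows that $\bar g\in L$.

Conversely, an element $g\in L$ preserves ranks, so it sends each $V_\lambda$ to a $V_\mu$ of the same weight. Since $V$ generates $\mathfrak n$, it preserves every $\mathfrak n_t$, and $\bar g=g$.

*Step 3: conjugation.* Let $\delta$ be the derivation that acts on $\mathfrak n_t$ as multiplication by $t$. Its average

$$D=\frac1{|H|}\sum_{h\in H}h\delta h^{-1}$$

is a derivation that commutes with $H$. It is block triangular with diagonal part $\delta$. So $D-t$ maps $\mathfrak n_t$ into $\mathfrak n_{>t}$ and is invertible on $\mathfrak n_{>t}$. Therefore, for each $x\in\mathfrak n_t$, there is a **unique** vector

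$$ux\in x+\mathfrak n_{>t}\qquad\text{with}\qquad (D-t)\,ux=0 .$$

This defines a unipotent linear map $u$ of $\mathfrak n$.

Let $x\in\mathfrak n_s$ and $y\in\mathfrak n_t$. The vector $[ux,uy]$ lies in $[x,y]+\mathfrak n_{>s+t}$ and is killed by $D-s-t$. For $h\in H$, the vector $hux$ lies in $\bar hx+\mathfrak n_{>s}$ and is killed by $D-s$. Uniqueness gives $[ux,uy]=u[x,y]$ and $hux=u\bar hx$. ∎

## 3. Anosov maps commuting with a finite group

In this section $F$ is a finite group, $U$ is an irreducible rational representation of $F$, and $r$ is the number of irreducible summands of $U_{\mathbb R}=U\otimes\mathbb R$.

**Lemma 4.** *The algebra $\operatorname{End}_F(U)$ contains a field $K$ of degree $r$ over $\mathbb Q$ that embeds in $\mathbb R$. The irreducible summands of $U_{\mathbb R}$ all have the same dimension.*

*Proof.* Average a rational inner product on $U$ to make it $F$-invariant. Write $U_{\mathbb R}=U_1\oplus\dots\oplus U_r$ as an orthogonal sum of irreducible representations. The map $a_0$ that multiplies $U_j$ by $j$ is self-adjoint and commutes with $F$.

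These two conditions are linear equations with rational coefficients, so their rational solutions are dense among their real solutions. Choose a rational solution $a$ so close to $a_0$ that it still has at least $r$ distinct eigenvalues.

By the spectral theorem, $U_{\mathbb R}$ is the direct sum of the eigenspaces of $a$. These are $F$-invariant. So there are exactly $r$ of them, and each is irreducible. In particular, the minimal polynomial of $a$ has degree $r$ and real roots.

By Schur's lemma $\operatorname{End}_F(U)$ is a division algebra, so $K=\mathbb Q[a]$ is a field. It has degree $r$ and embeds in $\mathbb R$. The minimal polynomial of $a$ is irreducible, so the characteristic polynomial is a power of it. Hence the $r$ eigenspaces have equal dimension. ∎

**Proposition 5.** *Let $X=U^{\oplus m}$ with $m\ge1$, and put $\ell=mr$.*

**(i)** *If an Anosov map $A\in\mathrm{GL}(X)$ commutes with $F$, then $\ell\ge2$. If $\ell=2$, then $A$ has eigenvalues $\xi\ne\eta$ with $|\xi\eta|=1$.*

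**(ii)** *If $\ell\ge2$, then some Anosov map $A\in\mathrm{GL}(X)$ commutes with $F$. If $\ell\ge3$, it can be chosen so that $|\xi\eta|\ne1$ for all its eigenvalues $\xi,\eta$, equal or not.*

*Proof.* (i) Decompose $X_{\mathbb R}$ by grouping the generalized eigenspaces of $A$ according to the modulus of the eigenvalue. The pieces are $F$-invariant. There are at least two of them, because $A$ is hyperbolic and $|\det A|=1$. Since $X_{\mathbb R}$ has $\ell$ irreducible summands, $\ell\ge2$.

If $\ell=2$, there are exactly two pieces and both are irreducible. By Lemma 4 they have the same dimension $e$. Taking an eigenvalue $\xi$ from one piece and $\eta$ from the other gives $|\xi\eta|^e=|\det A|=1$.

(ii) Regard the field $K$ of Lemma 4 as a subfield of $\mathbb R$. Choose a prime $p$ unramified in $K$. The polynomial $t^m-p$ is Eisenstein at any prime of $K$ above $p$. So $K'=K(p^{1/m})\subset\mathbb R$ has degree $m$ over $K$ and degree $\ell$ over $\mathbb Q$. Since $X\cong U\otimes_KK'$, the field $K'$ acts on $X$ and commutes with $F$.

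For a unit $\theta$ of the ring of integers of $K'$, consider the vector $(n_v\log|\theta|_v)_v$. Here $v$ runs over the archimedean places, and $n_v$ is $1$ for real $v$ and $2$ for complex $v$. Dirichlet's unit theorem [10, Ch. I, §7] says that these vectors form a full lattice in the hyperplane where the coordinates sum to zero.

The inclusion $K'\subset\mathbb R$ gives one place, and there is at least one other because $\ell\ge2$. Requiring the coordinates at all the other places to be negative defines a nonempty open cone in the hyperplane. This cone contains arbitrarily large balls, so it contains a lattice point. We obtain a unit $\theta$ whose images $\theta_1=\theta,\theta_2,\dots,\theta_\ell$ under the embeddings $K'\to\mathbb C$ satisfy

$$|\theta_1|>1,\qquad |\theta_j|<1\quad(j\ge2),\qquad |\theta_1\cdots\theta_\ell|=1 .$$

Let $A$ be multiplication by $\theta$ on $X$. Its eigenvalues are among the $\theta_j$, so it is Anosov. We have $|\theta_1^2|>1$, and $|\theta_i\theta_j|<1$ for $i,j\ge2$. If $\ell\ge3$, then also

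$$|\theta_1\theta_j|=\prod_{i\ne1,j}|\theta_i|^{-1}>1\qquad(j\ge2).$$

This covers all products of two eigenvalues. ∎

## 4. Proof of Theorem 1

By Proposition 3, $H$ is conjugate to a subgroup of $L$. From now on let $H$ be any finite subgroup of $L$. For an isotypic summand $X\cong U^{\oplus m}$ of the $H_\lambda$-module $V_\lambda$, write $\ell(X)=mr$ as in Section 3. Condition (b) says that $\ell(X)>c(\lambda)$ for every $\lambda$ and every such $X$.

**(a) ⇒ (b).** Let $\varphi$ be an Anosov automorphism of $\mathfrak n$ commuting with $H$. By Proposition 3, $\bar\varphi\in L$ is Anosov and commutes with every $\bar h=h$. Replacing $\varphi$ by a positive power of $\bar\varphi$, we may assume that $\varphi$ preserves every $V_\lambda$. It then preserves every isotypic summand $X\subseteq V_\lambda$, and Proposition 5(i) gives $\ell(X)\ge2$.

It remains to exclude the case $\ell(X)=c(\lambda)=2$. In that case Proposition 5(i) gives eigenvectors $x,y\in X\otimes\mathbb C$ with eigenvalues $\xi\ne\eta$ such that $|\xi\eta|=1$. Choose $h\in H$ with $h\lambda$ adjacent to $\lambda$. The vectors $x$ and $hy$ are eigenvectors of $\varphi$ with the different eigenvalues $\xi$ and $\eta$. So by (1),

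$$[x,hy]=x\wedge hy\ne0 .$$

This is an eigenvector of $\varphi$ with eigenvalue $\xi\eta$, which contradicts hyperbolicity.

**(b) ⇒ (a).** Choose one component from each $H$-orbit. List the isotypic summands of all the chosen spaces as $X_1,\dots,X_q$, with $X_j\subseteq V_{\lambda_j}$. Then

$$V=Y_1\oplus\dots\oplus Y_q,\qquad\text{where}\quad Y_j=\bigoplus_{h\in H/H_{\lambda_j}}hX_j .$$

By (b) and Proposition 5(ii), there is an Anosov map $A_j$ of $X_j$ that commutes with $H_{\lambda_j}$. If $c(\lambda_j)=2$, we can choose it so that no product of two of its eigenvalues has modulus $1$.

Extend $A_j$ to $Y_j$ by $A_j(hx)=hA_jx$. This is well defined because $A_j$ commutes with $H_{\lambda_j}$. The extension commutes with $H$ and has the same set of eigenvalues.

These properties survive taking positive powers. Replacing $A_2,\dots,A_q$ in turn by sufficiently high powers, we may assume that

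$$\bigl|\log|\xi|\bigr|<\bigl|\log|\eta|\bigr|\tag{2}$$

whenever $i<j$, $\xi$ is an eigenvalue of $A_i$, and $\eta$ is an eigenvalue of $A_j$.

The map $A_1\oplus\dots\oplus A_q$ preserves every $hX_j$, hence every $V_\lambda$. It therefore extends to an automorphism $\varphi$ of $\mathfrak n$. This automorphism commutes with $H$, because it does so on the generating subspace $V$. It is Anosov on $V$.

On $W=\sum_{i\le j}[Y_i,Y_j]$, each eigenvalue of $\varphi$ is a product $\xi\eta$ of eigenvalues of $A_i$ and $A_j$, for some $i\le j$ with $[Y_i,Y_j]\ne0$. Such a product is an algebraic unit. If $i<j$, then $|\xi\eta|\ne1$ by (2). If $i=j$, then $[Y_j,Y_j]\ne0$ forces $c(\lambda_j)=2$, so $|\xi\eta|\ne1$ by the choice of $A_j$. Hence $\varphi$ is Anosov.

Finally, **(a) ⇔ (c)** is the Dekimpe–Verheyen criterion stated in §1.1. ∎

**Remark (agreement with the conventions of [8]).** By (1), an element of $L$ permutes the components preserving their sizes and adjacency. Any such permutation comes from a graph automorphism. So $L=\operatorname{Aut}(\mathcal G)\cdot\prod_\lambda\mathrm{GL}(V_\lambda)$, which is the Levi subgroup used in [8].

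The representations $\rho_i$ and the numbers $c(H\cdot\lambda_i)$ of [8] are our $H_{\lambda_i}\to\mathrm{GL}(V_{\lambda_i})$ and $c(\lambda_i)$. There they are computed either from a conjugate of $H$ in $L$ or from $\psi(H)$, where $\psi\colon\operatorname{Aut}(\mathfrak n)\to L$ is the Levi projection. Since $\psi$ is a homomorphism fixing $L$ pointwise, Proposition 3 gives $\psi(h)=\psi(u)\,\bar h\,\psi(u)^{-1}$. Thus $\psi(H)$ is also a conjugate of $H$ in $L$, and Theorem 1 covers both descriptions. For a non-faithful representation of a finite group, as allowed in [8, Theorem 4.6], both (a) and (b) depend only on the image.
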